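\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Cat}{\mathsf G}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Factorization at the critical exponent]
{The factorization of univalent and\\ mean $p$-valent functions\\ at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 30C55, 42A50; Secondary 30H35, 30E20, 30C75.}
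\keywords{Zero-free univalent function, mean $p$-valent function, conjugate function,
Helson-Szeg\H{o} decomposition, length-area method.}

\begin{document}

\begin{abstract}
In 1978 Baernstein conjectured that every zero-free univalent function $F$ in the unit
disc has a factorization $F=BP^2$, where $B$ and $1/B$ are bounded and $P$ has positive
real part. He had obtained such a factorization with any exponent larger than $2$.
The conjecture is proved here by means of an explicit formula for $P$, which gives
$|\log|B||\le 8\Cat/\pi$ with $\Cat$ Catalan's constant. A second method, based on
duality and a length-area inequality for conjugate functions, shows that every areally
mean $p$-valent function is a finite Blaschke product times $BP^{2p}$, with
$|\log|B||\le 2\pi p+1/4$. The exponents $2$ and $2p$ are optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

A holomorphic function $P$ with positive real part in the unit disc $\D$ has a square
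which omits the half-line $(-\infty,0]$. So, $P^2$ is subordinate to a conformal map
onto the slit plane. One such map is
$$
z\mapsto\Big(\frac{1+z}{1-z}\Big)^2,\quad z\in\D,
$$
which plays the part of the Koebe function among the zero-free univalent functions.
A general zero-free univalent function $F$ need not omit any half-line, since its range
may spiral about the origin. We are concerned with whether $F$ can nevertheless be
turned into a function $P^2$ by a factor which changes its modulus by a bounded amount.

Baernstein showed in \cite{baernstein-bmo} that, for each $q>2$, there is a factorization
\begin{equation}\label{eq-1-1}
F=BP^q,\qquad B,\ 1/B\in H^\infty,\quad \re P>0 .
\end{equation}
He conjectured that \eqref{eq-1-1} also holds for $q=2$, with bounds for $B$ and $1/B$
which do not depend on $F$, \cite[Conjecture 1]{baernstein-two}. The question is also
recorded in the collection of Hayman and Lingham, \cite[Problem 5.58]{hayman-lingham}.
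To our knowledge, the range $q>2$ has remained the best result available.

The case $q>2$ rests on the theorems of Helson and Szeg\H{o}, \cite{helson-szego}, and of
Hunt, Muckenhoupt and Wheeden, \cite{hunt-muckenhoupt-wheeden}. Together they identify
the $A_2$ weights on the circle with the functions $\exp(u+\widetilde v)$, where
$u,v\in L^\infty$ are real and $\|v\|_\infty<\pi/2$; see \cite{grigoriadis-etal} for a
recent direct proof. This applies to $|F|^{1/q}$ when $q>2$. For $q=2$ one has to reach
$\|v\|_\infty\le\pi/2$ for the weight $|F|^{1/2}$, which need not even be integrable.
Baernstein proposed a weak-type version of the Helson-Szeg\H{o} theorem that would have
covered this case, \cite[Conjecture 2]{baernstein-two}, but that statement was disproved
by Wolff, \cite{wolff}. In this paper we prove \eqref{eq-1-1} for $q=2$, together with
its analogue for mean $p$-valent functions. Neither proof uses weighted norm inequalities.

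Section \ref{S2} fixes the notation and records the facts needed about conjugate
functions, Cauchy transforms and mean valence.

In Section \ref{S3} Baernstein's conjecture is established (cf.\ Theorem \ref{t-3-3}).
The factor $P$ is given by
\begin{equation}\label{eq-1-2}
2\log P(z)=\log|F(z)|-\frac1{2\pi}\int_\D
\frac{\sqrt{F(z)}\sqrt{F(w)}}{F(z)-F(w)}\,\Big|\frac{F'(w)}{F(w)}\Big|^2dA(w),
\end{equation}
and $B=F/P^2$ satisfies $|\log|B||\le8\Cat/\pi=2.33\ldots$, where $\Cat$ is Catalan's
constant. Formula \eqref{eq-1-2} comes from a bounded solution of a
$\overline\partial$-equation. The use of such solutions to construct decompositions
$u+\widetilde v$ is familiar from the work of Jones, \cite{jones}, and estimating the
Cauchy transform of a set through the real part of its kernel goes back to Ahlfors and
Beurling, \cite{ahlfors-beurling}. The additional observation made here is that the range
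of $\sqrt F$ is disjoint from its reflection in the origin. This allows a second pole in
the kernel, and the resulting bound for $\arg P$ is exactly $\pi/2$. The argument applies
to all Gelfer functions, whose logarithms were studied from the point of view of BMO in
\cite{girela}, \cite{yamashita}.

If $F$ takes some value twice, then the kernel in \eqref{eq-1-2} has further poles and
the formula no longer defines a holomorphic function. Section \ref{S4} develops a
different method. Let $X$ be a real Lipschitz function on $\overline\D$, not necessarily
harmonic, whose Dirichlet integral over $X^{-1}(J)$ is at most $2\kappa(|J|+\delta)$ for
every interval $J$. Theorem \ref{t-4-1} states that
$$
\Big|\int_\T Xg\,d\theta\Big|\le\Big(2\kappa+\frac\delta2\Big)\|g\|_1+\kappa\|\widetilde g\|_1
$$
for all real trigonometric polynomials $g$ of mean zero. The essential point is that the
coefficient of $\|\widetilde g\|_1$ is $\kappa$ and not $\kappa+\varepsilon$. The proof is
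a length-area argument along two orthogonal families of curves, in the tradition of the
theory of quadratic differentials, \cite{strebel}, with a weight built from one of the two
families. The duality argument of Fefferman and Stein, \cite{fefferman-stein}, then
decomposes $X$ on $\T$ (cf.\ Corollary \ref{c-4-4}).

In Section \ref{S5} this decomposition is applied to the areally mean $p$-valent functions
of Spencer, \cite{spencer}, a class containing all $p$-valent functions.
Theorem \ref{t-5-1} shows, for every $p>0$, that each such function is a finite Blaschke
product times $BP^{2p}$, where $|\log|B||\le2\pi p+1/4$. According to
Proposition \ref{p-5-2} the exponent $2p$ cannot be lowered, and no bound for
$|\log|B||$ smaller than $\pi p/2$ is possible. We do not determine the best such bound.

The proofs of two elementary lemmas are deferred to an Appendix (Section \ref{S6}).

\section{Preliminaries}
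\label{S2}

Area measure on $\C$ is denoted by $dA$ and the Lebesgue measure of a set $E\subseteq\R$
by $|E|$. The spaces $L^q(\T)$ on the unit circle $\T$, with norms $\|\cdot\|_q$, are taken
with respect to arc length $d\theta$. For a real function $v\in L^2(\T)$, the
\textit{conjugate function} $\widetilde v$ is the real function of mean zero for which
$v+i\widetilde v$ is the boundary function of an element of the Hardy space $H^2$.
It satisfies the Parseval formula
\begin{equation}\label{eq-2-1}
\int_\T v\,\widetilde g\,d\theta=-\int_\T\widetilde v\,g\,d\theta,\quad v,g\in L^2(\T).
\end{equation}
If $\Delta$ is an open disc and $\psi$ is smooth in a neighbourhood of $\overline\Delta$,
then the Cauchy transform of $\psi\chi_\Delta$ is smooth in $\Delta$ and
\begin{equation}\label{eq-2-2}
\frac{\partial}{\partial\overline z}\Big(\frac1\pi\int_\Delta\frac{\psi(w)}{z-w}\,dA(w)\Big)
=\psi(z),\quad z\in\Delta.
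\end{equation}
These facts can be found in \cite{garnett}.

We write $\cP$ for the set of holomorphic functions $P$ on $\D$ with $\re P>0$; no
normalization at the origin is imposed. Logarithms and powers of $P\in\cP$ are the
principal ones. Thus $P\mapsto\log P$ is a bijection of $\cP$ onto the set of
holomorphic functions whose imaginary part lies in $(-\pi/2,\pi/2)$.

Let $F$ be holomorphic and non-constant on $\D$. Denote by $n_F(w)$ the number of solutions
of $F(z)=w$, counted with multiplicity, and set
$$
\overline n_F(\rho):=\frac1{2\pi}\int_0^{2\pi}n_F(\rho e^{i\theta})\,d\theta,\quad\rho>0.
$$
Given a real number $p>0$, the function $F$ is \textit{circumferentially mean $p$-valent}
if $\overline n_F(\rho)\le p$ for all $\rho>0$. It is \textit{areally mean $p$-valent} if
$$
\int_0^R\overline n_F(\rho)\,2\rho\,d\rho\le pR^2,\quad R>0;
$$
see \cite{hayman}. The first property implies the second, and both hold if $F$ takes no
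value more than $p$ times.

For $\kappa>0$ and $\delta\ge0$, let $\cE(\kappa,\delta)$ be the set of Lipschitz functions
$X\colon\overline\D\to\R$ such that
\begin{equation}\label{eq-2-3}
\int_{X^{-1}(J)}|\nabla X|^2\,dA\le2\kappa\,(|J|+\delta)
\end{equation}
for every compact interval $J\subseteq\R$. Mean valence will enter only through the next
lemma, which is a form of a standard estimate, \cite[Ch.\,2]{hayman}.

\begin{lemma}\label{l-2-1}
Let $F$ be areally mean $p$-valent. Then $F$ has at most $p$ zeros and, for all $0<r<1$ and
$N\in\R$, the function
$$
X(z):=\max\{\log|F(rz)|,N\},\quad z\in\overline\D,
$$
belongs to $\cE(\pi p,1/2)$. If $F$ is circumferentially mean $p$-valent, then
$X\in\cE(\pi p,0)$.
\end{lemma}

\begin{proof}
If $F$ has at least $n$ zeros, then $n_F(w)\ge n$ for all small $w$, and so $n\le p$.

The function $X=\log\max\{|F(r\,\cdot)|,e^N\}$ is Lipschitz and $\nabla X=0$ a.e.\ on
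$\{X=N\}$. For $J=[\log R_1,\log R_2]$ the change of variables $w=F(z)$ gives
$$
\int_{X^{-1}(J)}|\nabla X|^2\,dA\le\int_{\{R_1\le|F|\le R_2\}}\Big|\frac{F'}{F}\Big|^2dA
=2\pi\int_{R_1}^{R_2}\overline n_F(\rho)\,\frac{d\rho}\rho .
$$
This settles the circumferential case. In the areal case the function
$W(R):=\int_0^R(\overline n_F(\rho)-p)\,2\rho\,d\rho$ satisfies $-pR^2\le W(R)\le0$.
Integrating by parts,
$$
\int_{R_1}^{R_2}\big(\overline n_F(\rho)-p\big)\frac{d\rho}\rho
=\frac{W(R_2)}{2R_2^2}-\frac{W(R_1)}{2R_1^2}+\int_{R_1}^{R_2}\frac{W(\rho)}{\rho^3}\,d\rho
\le\frac p2 .
$$
Hence, \eqref{eq-2-3} holds with $\kappa=\pi p$ and $\delta=1/2$.
\end{proof}

\section{Factorization of zero-free univalent functions}
\label{S3}

Consider the odd function $k$ and the measure $\omega$ on $\C\setminus\{0\}$ given by
$$
k(t):=\frac{t}{1-t^2},\qquad d\omega(t):=\frac{dA(t)}{|t|^2}.
$$
Note that $\omega$ is invariant under multiplication by any non-zero complex number.
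Catalan's constant is
$$
\Cat:=\int_0^1\frac{\arctan x}{x}\,dx=0.9159\ldots
$$
The following two integrals are evaluated in the Appendix.

\begin{lemma}\label{l-3-1}
The function $k$ is $\omega$-integrable, with
$$
\int_\C|\im k|\,d\omega=\pi^2\quad\text{and}\quad\int_\C|\re k|\,d\omega=8\Cat .
$$
Moreover, $\im k(t)$ has the same sign as $\im t$.
\end{lemma}

The next result carries out the factorization on the range rather than on the disc.
No connectivity or boundary regularity is required.

\begin{proposition}\label{p-3-2}
Let $U\subseteq\C$ be a non-empty open set satisfying $U\cap(-U)=\emptyset$. Then
\begin{equation}\label{eq-3-1}
H(z):=\log|z|-\frac1\pi\int_U\frac{zw}{z^2-w^2}\,d\omega(w),\quad z\in U,
\end{equation}
is holomorphic on $U$ and
\begin{equation}\label{eq-3-2}
|\im H(z)|<\frac\pi2,\qquad\big|\re H(z)-\log|z|\big|\le\frac{4\Cat}\pi,\quad z\in U.
\end{equation}
\end{proposition}

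\begin{proof}
The assumption implies that $0\notin U$. The integrand in \eqref{eq-3-1} equals $k(w/z)$,
so the integral converges absolutely by Lemma \ref{l-3-1}.

\textit{Step 1.} To prove \eqref{eq-3-2}, fix $z\in U$ and set $V:=z^{-1}U$. The invariance
of $\omega$ gives
$$
\log|z|-H(z)=\frac1\pi\int_Vk\,d\omega .
$$
The sets $V$ and $-V$ are disjoint, and $|\re k|$ and $|\im k|$ are even functions. So, the
integral of either function over $V$ is at most half of its integral over $\C$.
Lemma \ref{l-3-1} yields
$$
\frac1\pi\int_V|\re k|\,d\omega\le\frac{4\Cat}\pi,\qquad
\frac1\pi\int_V|\im k|\,d\omega\le\frac\pi2 .
$$
Since $V$ is a neighbourhood of $1$, the function $\im k$ takes each sign on a subset of $V$
of positive measure. Hence, $|\int_V\im k\,d\omega|<\int_V|\im k|\,d\omega$ and
\eqref{eq-3-2} follows.

\textit{Step 2.} Let $\Delta$ be an open disc with $\overline\Delta\subseteq U$. The identity
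$$
\frac{zw}{(z^2-w^2)|w|^2}=\frac1{2\overline w}\Big(\frac1{z-w}+\frac1{z+w}\Big)
$$
shows, for $z\in\Delta$, that $\log|z|-H(z)$ is equal to
\begin{equation}\label{eq-3-3}
\frac1\pi\int_\Delta\frac{dA(w)}{2\overline w\,(z-w)}
+\frac1\pi\int_\Delta\frac{dA(w)}{2\overline w\,(z+w)}
+\frac1\pi\int_{U\setminus\Delta}k\Big(\frac wz\Big)\,d\omega(w).
\end{equation}
The second term is holomorphic in $\Delta$ because
$\overline\Delta\cap(-\overline\Delta)=\emptyset$. If $w\in U\setminus\Delta$, then neither
$w$ nor $-w$ lies in $\Delta$. So, for each compact set $K\subseteq\Delta$ there is a
constant $C_K$ such that
$$
|k(w/z)|\le C_K\min\{|w|,|w|^{-1}\},\quad z\in K,\ w\in U\setminus\Delta .
$$
The right side is $\omega$-integrable and so the third term in \eqref{eq-3-3} is also
holomorphic in $\Delta$. By \eqref{eq-2-2} the first term is smooth in $\Delta$ and has
$\partial/\partial\overline z$-derivative $1/(2\overline z)$, which is also that of
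$\log|z|$. Therefore $\partial H/\partial\overline z=0$ in $\Delta$.
\end{proof}

We now prove Baernstein's conjecture.

\begin{theorem}\label{t-3-3}
Let $F$ be holomorphic, univalent and zero-free in $\D$. Then $F=BP^2$, where $P\in\cP$ is
given by \eqref{eq-1-2} and $B$ is a holomorphic function satisfying
$$
e^{-8\Cat/\pi}\le|B(z)|\le e^{8\Cat/\pi},\quad z\in\D .
$$
\end{theorem}

\begin{proof}
Let $\varphi=\sqrt F$ be a holomorphic square root of $F$ and let $U$ be the open set
$\varphi(\D)$. If $\varphi(z_1)=-\varphi(z_2)$, then $F(z_1)=F(z_2)$. This forces $z_1=z_2$
and hence $\varphi(z_1)=0$, which is impossible. So, $U\cap(-U)=\emptyset$. With $H$ as in
Proposition \ref{p-3-2} define
$$
P:=\exp(H\circ\varphi),\qquad B:=F/P^2 .
$$
The first inequality in \eqref{eq-3-2} shows that $P\in\cP$. The second one shows that
$$
\big|\log|B|\big|=2\big|\log|\varphi|-\re H\circ\varphi\big|\le\frac{8\Cat}\pi .
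$$
Since $\varphi$ is univalent and $\varphi'/\varphi=F'/(2F)$, a change of variables in
\eqref{eq-3-1} gives \eqref{eq-1-2}.
\end{proof}

A \textit{Gelfer function} is a holomorphic function $\varphi$ on $\D$ with $\varphi(0)=1$
and $\varphi(z)+\varphi(w)\ne0$ for all $z,w\in\D$. Every $P\in\cP$ with $P(0)=1$ is a Gelfer
function. Up to a bounded factor the converse is true.

\begin{corollary}\label{c-3-4}
Every Gelfer function $\varphi$ has a factorization $\varphi=BP$ with $P\in\cP$ and
$|\log|B||\le4\Cat/\pi$ in $\D$.
\end{corollary}

\begin{proof}
If $\varphi$ is constant, take $B=P=1$. Otherwise Proposition \ref{p-3-2} applies to
$U:=\varphi(\D)$, and we take $P:=\exp(H\circ\varphi)$.
\end{proof}

\begin{remark}\label{r-3-5}
(i) Suppose that $F(0)=1$. Multiplying $P$ by a positive constant we can arrange that
$|P(0)|=1$. The corresponding factor $B$ then satisfies $|\log|B||\le16\Cat/\pi$.

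(ii) The disc was used only to extract a square root. Theorem \ref{t-3-3} holds, with the
same constant, for a zero-free univalent function on any plane domain, provided that it
has a holomorphic square root there.

(iii) Passing to boundary values in Theorem \ref{t-3-3} gives
$\log|F|=c+u+\widetilde v$ a.e.\ on $\T$, where $c\in\R$, $u=\log|B|$ and $v=-2\arg P$.
Thus $\|u\|_\infty\le8\Cat/\pi$ and $\|v\|_\infty\le\pi$.
\end{remark}

\section{A length-area inequality for conjugate functions}
\label{S4}

The aim of this section is to obtain a decomposition like that in Remark \ref{r-3-5}(iii)
from the condition \eqref{eq-2-3} alone. Its dual form is the following inequality.

\begin{theorem}\label{t-4-1}
Let $\kappa>0$, $\delta\ge0$ and $X\in\cE(\kappa,\delta)$. Every real trigonometric
polynomial $g$ of mean zero satisfies
\begin{equation}\label{eq-4-1}
\Big|\int_\T Xg\,d\theta\Big|\le\Big(2\kappa+\frac\delta2\Big)\|g\|_1+\kappa\,\|\widetilde g\|_1 .
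\end{equation}
\end{theorem}

Some preparation is needed. Fix $X$ and $g\ne0$ as in the theorem. Write
$g+i\widetilde g=\sum_{n=1}^Mc_ne^{in\theta}$ and define the polynomial
$$
\Gamma(z):=\sum_{n=1}^M\frac{c_n}{in}\,z^n,\qquad a:=\re\Gamma,\quad b:=\im\Gamma .
$$
On $\T$ we have $da=g\,d\theta$ and $db=\widetilde g\,d\theta$. The vectors $\nabla a$ and
$\nabla b$ are orthogonal and both have length $|\Gamma'|$.

Call $s\in\R$ \textit{regular} if $a$ does not take the value $s$ at a zero of $\Gamma'$ in
$\overline\D$ or at a zero of $g$ on $\T$. All but finitely many $s$ are regular. For regular
$s$ the set $\{z\in\overline\D:a(z)=s\}$ is a compact smooth one-dimensional manifold
(possibly empty), whose boundary is its intersection with $\T$. The non-zero vector
$\nabla b$ is tangent to it, so $b$ is strictly monotone along each component. In
particular, no component is a closed curve. Thus the set consists of finitely many disjoint
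arcs, each having its two endpoints on $\T$ and each smoothly parametrized by $b$.

Let $\cA$ be the set of all these arcs, as $s$ runs through the regular values. By the
implicit function theorem, over an interval of regular values the arcs are constant in
number and move continuously with $s$. So, $\cA$ can be identified with a finite disjoint
union of bounded intervals. Let $\mu$ be the measure on $\cA$ which equals $ds$ on each of
them. Interchanging $a$ with $b$ and $g$ with $\widetilde g$, we obtain a set $\cB$ of level
arcs of $b$, each parametrized by $a$, and a measure $\nu$ on $\cB$.

The total variation of $a$ on $\T$ is the integral over $s$ of the number of points of $\T$
at which $a=s$. For regular $s$ this number is twice the number of arcs. The same applies to
$b$ and so
\begin{equation}\label{eq-4-2}
\mu(\cA)=\tfrac12\|g\|_1,\qquad\nu(\cB)=\tfrac12\|\widetilde g\|_1 .
\end{equation}

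Set $dS:=|\Gamma'|^2dA$. We orient the arcs in $\cA$ so that $b$ increases and those in $\cB$
so that $a$ increases. Then $db$, respectively $da$, is $|\Gamma'|$ times arc length. The
coarea formula, \cite[\S3.4]{evans-gariepy}, gives
\begin{equation}\label{eq-4-3}
\int_\D\psi\,dS=\int_\cA\Big(\int_\sigma\psi\,db\Big)d\mu(\sigma)
=\int_\cB\Big(\int_\beta\psi\,da\Big)d\nu(\beta)
\end{equation}
for every Borel function $\psi$ which is non-negative or $S$-integrable. Define, a.e.\ in $\D$,
$$
X_a:=\frac{\nabla X\cdot\nabla a}{|\Gamma'|^2},\qquad
X_b:=\frac{\nabla X\cdot\nabla b}{|\Gamma'|^2}.
$$
These are the partial derivatives of $X$ in the local coordinates $(a,b)$, and
\begin{equation}\label{eq-4-4}
(X_a^2+X_b^2)\,dS=|\nabla X|^2\,dA .
\end{equation}
On each arc $X$ is a Lipschitz function of the parameter. By Rademacher's theorem and
\eqref{eq-4-3}, its derivative is $X_b$ a.e.\ on $\mu$-almost every $\sigma\in\cA$, and is
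$X_a$ a.e.\ on $\nu$-almost every $\beta\in\cB$.

The weight to be used is defined by
\begin{equation}\label{eq-4-5}
\begin{aligned}
J_\sigma&:=\Big[\min_\sigma X-2\kappa,\ \max_\sigma X+2\kappa\Big],&&\sigma\in\cA,\\
m(x)&:=\mu\big(\{\sigma\in\cA:x\in J_\sigma\}\big),&&x\in\R.
\end{aligned}
\end{equation}
It is a Borel function with $0\le m\le\mu(\cA)$. To estimate it along the arcs of the other
family we use a one-dimensional lemma, proved in the Appendix.

\begin{lemma}\label{l-4-2}
Let $I$ be a compact interval, $Y\colon I\to\R$ a Lipschitz function and $\rho$ a measurable
function on $I$ lying between two positive constants. Let $L>0$ and suppose that
$$
\int_{Y^{-1}(J)}\frac{ds}{\rho(s)}\le1
$$
for every compact interval $J$ of length $L$. Then
$$
\int_I\frac{ds}{\rho(s)}\le1+\frac1{L^2}\int_I\rho(s)\,Y'(s)^2\,ds .
$$
\end{lemma}

\begin{lemma}\label{l-4-3}
The function $m(X)$ is positive on every arc of $\cB$. For $\nu$-almost every $\beta\in\cB$,
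\begin{equation}\label{eq-4-6}
\int_\beta\frac{da}{m(X)}\le1+\frac1{4\kappa^2}\int_\beta m(X)\,X_a^2\,da .
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $\beta$ as $s\mapsto z(s)$ on a non-degenerate compact interval $I$, so that
$a(z(s))=s$. Set $Y(s):=X(z(s))$ and $\rho(s):=m(Y(s))$.

Let $J$ be a compact interval of length $2\kappa$. For each regular $s\in Y^{-1}(J)$ let
$\sigma_s\in\cA$ be the arc of $\{a=s\}$ through $z(s)$. Then $X$ takes on $\sigma_s$ the
value $Y(s)\in J$, and so $J\subseteq J_{\sigma_s}$. Thus, for almost every level
$s\in Y^{-1}(J)$, at least one arc $\sigma$ at that level satisfies $J\subseteq J_\sigma$.
The definitions of $\mu$ and $m$ imply that
\begin{equation}\label{eq-4-7}
m(x)\ge|Y^{-1}(J)|,\quad x\in J .
\end{equation}
Take $J=[Y(s)-\kappa,Y(s)+\kappa]$ in \eqref{eq-4-7}. As $Y$ is uniformly continuous, it
follows that $\rho$ is bounded below on $I$ by a positive constant. Also $\rho\le\mu(\cA)$.

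For an arbitrary $J$ of length $2\kappa$, \eqref{eq-4-7} shows that $\rho\ge|Y^{-1}(J)|$ on
$Y^{-1}(J)$ and hence, that $\int_{Y^{-1}(J)}ds/\rho\le1$. So, Lemma \ref{l-4-2} applies with
$L=2\kappa$. Its conclusion is \eqref{eq-4-6} whenever $Y'=X_a$ a.e.\ on $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-4-1}]
We may assume that $g\ne0$ and use the notation above. Consider the finite quantity
$$
\Lambda:=\int_\cA\Big(\max_\sigma X-\min_\sigma X\Big)\,d\mu(\sigma).
$$
Green's formula and the Cauchy-Riemann equations give
$$
\int_\T Xg\,d\theta=\int_\T X\,da=-\int_\D\nabla X\cdot\nabla b\,dA=-\int_\D X_b\,dS .
$$
For almost every $\sigma\in\cA$ we have
$$
\Big|\int_\sigma X_b\,db\Big|\le\max_\sigma X-\min_\sigma X\le\int_\sigma|X_b|\,db .
$$
Integration with respect to $\mu$ yields, via \eqref{eq-4-3}, that
\begin{equation}\label{eq-4-8}
\Big|\int_\T Xg\,d\theta\Big|\le\Lambda\le\int_\D|X_b|\,dS .
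\end{equation}

Almost every point of $\D$ lies on an arc of $\cB$. So, $m(X)>0$ a.e.\ and
$$
|X_b|\le\frac{m(X)}{4\kappa}\,X_b^2+\frac{\kappa}{m(X)}\quad\text{a.e.\ in }\D .
$$
To bound the integral of the last term, integrate \eqref{eq-4-6} with respect to $\nu$ and
use \eqref{eq-4-3}. This gives
$$
\int_\D\frac{\kappa}{m(X)}\,dS\le\kappa\,\nu(\cB)+\frac1{4\kappa}\int_\D m(X)\,X_a^2\,dS .
$$
By \eqref{eq-4-4} the terms in $X_a^2$ and $X_b^2$ combine into the full gradient.
Accordingly, \eqref{eq-4-8} implies that
\begin{equation}\label{eq-4-9}
\Lambda\le\frac1{4\kappa}\int_\D m(X)\,|\nabla X|^2\,dA+\kappa\,\nu(\cB).
\end{equation}
From \eqref{eq-4-5}, Fubini's theorem and \eqref{eq-2-3} we obtain
\begin{align*}
\int_\D m(X)\,|\nabla X|^2\,dA
&=\int_\cA\Big(\int_{X^{-1}(J_\sigma)}|\nabla X|^2\,dA\Big)d\mu(\sigma)\\
&\le2\kappa\int_\cA\big(|J_\sigma|+\delta\big)\,d\mu(\sigma)
=2\kappa\big(\Lambda+(4\kappa+\delta)\,\mu(\cA)\big).
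\end{align*}
Substituting this into \eqref{eq-4-9} gives
$$
\Lambda\le\frac\Lambda2+\frac{4\kappa+\delta}2\,\mu(\cA)+\kappa\,\nu(\cB),
$$
that is, $\Lambda\le(4\kappa+\delta)\mu(\cA)+2\kappa\nu(\cB)$. In view of \eqref{eq-4-2} and
\eqref{eq-4-8} this proves \eqref{eq-4-1}.
\end{proof}

\begin{corollary}\label{c-4-4}
Let $X\in\cE(\kappa,\delta)$. There exist $c\in\R$ and real functions $u,v\in L^\infty(\T)$
such that
$$
X=c+u+\widetilde v\quad\text{a.e.\ on }\T,\qquad
\|u\|_\infty\le2\kappa+\frac\delta2,\qquad\|v\|_\infty\le\kappa .
$$
\end{corollary}

\begin{proof}
Equip the real space $L^1(\T)\oplus L^1(\T)$ with the norm
$$
\|(g_1,g_2)\|:=\Big(2\kappa+\frac\delta2\Big)\|g_1\|_1+\kappa\|g_2\|_1 .
$$
The pairs $(g,\widetilde g)$, with $g$ a real trigonometric polynomial of mean zero, form a
subspace. By Theorem \ref{t-4-1} the functional $(g,\widetilde g)\mapsto\int_\T Xg\,d\theta$
has norm at most $1$ on it. The Hahn-Banach theorem provides real functions $u,v$ with the
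stated bounds such that
$$
\int_\T Xg\,d\theta=\int_\T ug\,d\theta-\int_\T v\,\widetilde g\,d\theta
=\int_\T(u+\widetilde v)\,g\,d\theta
$$
for all such $g$; the second equality is \eqref{eq-2-1}. So, the function
$X-u-\widetilde v\in L^2(\T)$ is orthogonal to $e^{in\theta}$ for every $n\ne0$ and is
therefore constant.
\end{proof}

\section{Factorization of mean $p$-valent functions}
\label{S5}

Let $F$ be areally mean $p$-valent. By Lemma \ref{l-2-1} it has finitely many zeros
$z_1,\dots,z_n$, repeated according to multiplicity. Write
$$
\Theta_F(z):=\prod_{j=1}^n\frac{z-z_j}{1-\overline{z_j}z},\quad z\in\D,
$$
with the convention that $\Theta_F=1$ if $F$ is zero-free.

\begin{theorem}\label{t-5-1}
Let $p>0$ and let $F$ be areally mean $p$-valent in $\D$. Then
$$
F=\Theta_F\,B\,P^{2p},
$$
where $P\in\cP$ and $B$ is a zero-free holomorphic function satisfying
$$
\big|\log|B(z)|\big|\le2\pi p+\frac14,\quad z\in\D .
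$$
If $F$ is circumferentially mean $p$-valent, then the term $1/4$ can be omitted.
\end{theorem}

\begin{proof}
Set $C:=2\pi p$ in the circumferential case and $C:=2\pi p+1/4$ otherwise. Let $0<r<1$ exceed
the moduli of all zeros of $F$. Let $\Theta_r$ be the product obtained from $\Theta_F$ by
replacing each $z_j$ with $z_j/r$, and define
$$
\Phi_r(z):=\frac{F(rz)}{\Theta_r(z)},\qquad\Phi:=\frac F{\Theta_F}.
$$
Then $\Phi_r$ is holomorphic and zero-free in a neighbourhood of $\overline\D$, and
$|\Phi_r(z)|=|F(rz)|$ for $z\in\T$. Writing $F(z)=F_0(z)\prod_j(z-z_j)$, we have
$$
\Phi_r(z)=r^nF_0(rz)\prod_{j=1}^n\Big(1-\frac{\overline{z_j}z}r\Big).
$$
So, as $r\to1$, the functions $\Phi_r$ converge locally uniformly in $\D$ to the zero-free
function $\Phi$.

Choose $N<\min_{z\in\T}\log|F(rz)|$. The function $X$ in Lemma \ref{l-2-1} then coincides on
$\T$ with $\log|\Phi_r|$. That lemma and Corollary \ref{c-4-4} yield
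$$
\log|\Phi_r|=c+u+\widetilde v\quad\text{a.e.\ on }\T,\qquad
\|u\|_\infty\le C,\quad\|v\|_\infty\le\pi p .
$$
Let $h_r\in H^2$ have the boundary values $c-i(v+i\widetilde v)$. Then $\im h_r$ is the
Poisson integral of $-v$, and $\log|\Phi_r|-\re h_r$ is the Poisson integral of $u$. Hence,
$$
|\im h_r|\le\pi p,\qquad\big|\log|\Phi_r|-\re h_r\big|\le C\quad\text{in }\D .
$$
These inequalities show that the functions $h_r$ are locally uniformly bounded as $r\to1$.
By Montel's theorem they converge, along some sequence $r\to1$, to a holomorphic function $h$
satisfying
\begin{equation}\label{eq-5-1}
|\im h|\le\pi p,\qquad\big|\log|\Phi|-\re h\big|\le C\quad\text{in }\D .
\end{equation}
If $h$ is non-constant, then the first inequality in \eqref{eq-5-1} is strict because $h$ is
an open map. If $h$ is constant, we make it strict by replacing $h$ with $\re h$. Then
$P:=\exp(h/(2p))$ belongs to $\cP$, and $B:=\Phi e^{-h}$ has the required properties.
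\end{proof}

For instance, every univalent function $F$ with $F(0)=0$ has the form
$F(z)=zB(z)P(z)^2$, with $P\in\cP$ and $|\log|B||\le2\pi$.

To see how far the results can be improved, consider the conformal map
$$
\zeta(z):=\log\frac{1+z}{1-z}
$$
of $\D$ onto the strip $\Sigma:=\{s+it:s\in\R,\ |t|<\pi/2\}$.

\begin{proposition}\label{p-5-2}
Let $p>0$. The zero-free functions $F_1:=e^{2p\zeta}$ and $F_2:=e^{(1+i)p\zeta}$ are
circumferentially mean $p$-valent, and they are univalent if $p=1$.
\begin{itemize}
\item[(i)] If $F_1=BP^q$ with $B\in H^\infty$, $P\in\cP$ and $q>0$, then $q\ge2p$.
\item[(ii)] If $F_2=BP^{2p}$ with $P\in\cP$, then $\sup_\D|\log|B||\ge\pi p/2$.
\end{itemize}
\end{proposition}

\begin{proof}
The functions $2p\zeta$ and $(1+i)p\zeta$ map $\D$ conformally onto strips which meet every
vertical line in an open segment of length $2\pi p$. So, $\overline n_{F_j}(\rho)=p$ for all
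$\rho>0$ and $j=1,2$. For $p=1$ the exponential function is injective on both strips.

(i) By the Herglotz representation, $|P(r)|=O((1-r)^{-1})$ as $r\to1^-$. On the other hand,
$F_1(r)\ge(1-r)^{-2p}$.

(ii) We may assume that $M:=\sup_\D|\log|B||$ is finite. Regard $u:=\log|B|$ and
$h:=2p\log P$ as functions of $\zeta=s+it\in\Sigma$. Since $\log|F_2|=p(s-t)$, the holomorphic
function $f(\zeta):=h(\zeta)-p\zeta$ satisfies
$$
\re f=-pt-u,\qquad\im f=\im h-pt .
$$
In particular, $f$ is bounded. Fix $0<t<\pi/2$. Cauchy's theorem for the rectangle
$[-R,R]\times[-t,t]$ implies that
$$
\int_{-R}^R\big(f(s-it)-f(s+it)\big)\,ds
$$
remains bounded as $R\to\infty$. The real part of the integrand is at least $2pt-2M$. Hence,
$M\ge pt$. Now let $t\to\pi/2$.
\end{proof}

\begin{remark}\label{r-5-3}
(i) The coefficient $\kappa$ of $\|\widetilde g\|_1$ in \eqref{eq-4-1} cannot be decreased,
even if the coefficient of $\|g\|_1$ is replaced by an arbitrary constant depending only on
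$\kappa$ and $\delta$. Otherwise the proofs of Corollary \ref{c-4-4} and Theorem \ref{t-5-1},
applied to $F_1$ with $p=\kappa/\pi$, would contradict Proposition \ref{p-5-2}(i).

(ii) Let $C_*$ be the infimum of the constants which can replace $8\Cat/\pi$ in
Theorem \ref{t-3-3}. Proposition \ref{p-5-2}(ii) shows that
$$
1.57\ldots=\frac\pi2\le C_*\le\frac{8\Cat}\pi=2.33\ldots
$$
We do not know whether $C_*=\pi/2$.
\end{remark}

\section{Appendix}
\label{S6}

\begin{proof}[Proof of Lemma \ref{l-3-1}]
Write $t=e^{x+iy}$ with $x\in\R$ and $-\pi<y\le\pi$. Then $d\omega=dx\,dy$ and
$$
k(t)=\frac{-1}{2\sinh(x+iy)}
=\frac{-\sinh x\cos y+i\cosh x\sin y}{2(\sinh^2x+\sin^2y)} .
$$
So, $\im k(t)$ has the sign of $\sin y$, which is that of $\im t$. If $\sin y\ne0$, the
substitution $\xi=\sinh x$ gives
$$
\int_\R|\im k|\,dx=\frac12\int_\R\frac{|\sin y|}{\xi^2+\sin^2y}\,d\xi=\frac\pi2 .
$$
Integration in $y$ yields $\int_\C|\im k|\,d\omega=\pi^2$.

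The function $|\re k|$ has period $\pi$ in $y$. For $x\ne0$, the substitution $\eta=\sin y$
on $(-\pi/2,\pi/2)$ gives
$$
\int_{-\pi}^\pi|\re k|\,dy=\int_{-1}^1\frac{|\sinh x|}{\sinh^2x+\eta^2}\,d\eta
=2\arctan\frac1{|\sinh x|}=4\arctan e^{-|x|}.
$$
Consequently,
$$
\int_\C|\re k|\,d\omega=8\int_0^\infty\arctan e^{-x}\,dx
=8\int_0^1\frac{\arctan\xi}\xi\,d\xi=8\Cat .
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-4-2}]
Let $\tau$ be the measure $ds/\rho(s)$ on $I$, so that $\tau(Y^{-1}(J))\le1$ whenever $J$ is
a compact interval of length $L$. Set
$$
M:=\max_IY,\qquad E:=\{s\in I:Y(s)+L\le M\}.
$$
Since $I\setminus E\subseteq Y^{-1}([M-L,M])$, we have $\tau(I)\le1+\tau(E)$.

For $s\in E$ the interval $J_s:=[Y(s),Y(s)+L]$ lies in the range of $Y$. So, there is a
subinterval of $I$ on which $Y$ passes from one endpoint of $J_s$ to the other without leaving
$J_s$. By the Cauchy-Schwarz inequality,
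$$
L^2\le\Big(\int_{Y^{-1}(J_s)}|Y'(t)|\,dt\Big)^2
\le\tau\big(Y^{-1}(J_s)\big)\int_{Y^{-1}(J_s)}\rho(t)\,Y'(t)^2\,dt ,
$$
and the factor $\tau(Y^{-1}(J_s))$ is at most $1$. Integrate over $s\in E$ with respect to
$\tau$. The condition $Y(t)\in J_s$ is equivalent to $Y(s)\in[Y(t)-L,Y(t)]$ and so Fubini's
theorem gives
\begin{align*}
L^2\tau(E)&\le\int_I\rho(t)\,Y'(t)^2\,\tau\big(Y^{-1}([Y(t)-L,Y(t)])\big)\,dt\\
&\le\int_I\rho(t)\,Y'(t)^2\,dt .
\end{align*}
Together with $\tau(I)\le1+\tau(E)$, this is the stated inequality.
\end{proof}

\end{document}
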